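\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BH}{\mathbb H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\rH}{\mathrm H}
\newcommand{\sing}{\mathrm{sing}}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gdim}{\underline{gd}}

\begin{document}

\title[Dimension gaps for outer automorphism groups]{Dimension gaps for outer automorphism groups of hyperbolic groups}
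\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\ge1$ we construct a dimension rigid CAT($-1$) group $G$ such that $\Out(G)$ is itself Gromov-hyperbolic and virtually torsion-free, with $\vcd(\Out(G))\le3r$ and $\gdim(\Out(G))\ge5r$. This raises the ratio $6/5$ obtained by Degrijse and Souto to $5/3$. A variant gives the same ratio with $G$ of bounded dimension, and asymptotically also for $\Aut(G)$.
\end{abstract}
\maketitle

\section{Introduction}

A model for $\underline EG$, where $G$ is a discrete group, is a $G$-CW-complex with finite stabilizers in which every finite subgroup has contractible fixed point set. The least dimension of such a model is the geometric dimension $\gdim(G)$. If $G$ is virtually torsion-free, its virtual cohomological dimension satisfies $\vcd(G)\le\gdim(G)$. The inequality can be strict \cite{LN,MP,DP}, even when there is a cocompact model \cite{LP,PP}. Among the published examples that we know, the ratio $\gdim/\vcd$ is largest for those of Leary and Petrosyan \cite{LP}, which have $\vcd=2r$ and $\gdim=3r$. They can be chosen Gromov-hyperbolic for $r=1$, and are direct products for larger $r$.

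Degrijse and Souto \cite{DS} showed that a gap between the two dimensions can appear in $\Out(G)$ although it appears in no finite extension of $G$. They introduced the following notion.

\begin{defi*}
{\em A virtually torsion-free group $G$ is {\em dimension rigid} if $\gdim(\widehat G)=\vcd(\widehat G)$ whenever $G$ is a normal subgroup of finite index in $\widehat G$.}
\end{defi*}

Their main theorem provides dimension rigid CAT(0) Gromov-hyperbolic groups $G$ for which $\Out(G)$ is virtually torsion-free, has a cocompact model, and has an arbitrarily large gap; likewise for $\Aut(G)$. The estimates behind it are $\vcd(\Out(G))\le5r$ and $\gdim(\Out(G))\ge6r$, and the gap comes from large direct products inside $\Out(G)$. Our main result replaces the ratio $6/5$ by $5/3$, which also exceeds the ratio $3/2$ of \cite{LP}, and it shows that no products are needed.

\begin{sat}\label{main}
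For every $r\ge1$ there is a virtually torsion-free, dimension rigid CAT($-1$) group $G$ such that $\Out(G)$ is virtually torsion-free and Gromov-hyperbolic, and
$$\vcd(\Out(G))\le3r,\qquad \gdim(\Out(G))\ge5r.$$
\end{sat}

A CAT($-1$) group is a group acting properly, cocompactly and isometrically on a proper CAT($-1$) space. Such groups are CAT(0) and Gromov-hyperbolic. Moreover, $\Out(G)$ has a cocompact model because it is hyperbolic \cite{MS}.

The dimension of the group $G$ in Theorem \ref{main} grows with $r$. If we do not ask for $\Out(G)$ to be hyperbolic, we can keep it fixed and treat $\Aut(G)$ at the same time.

\begin{sat}\label{main-aut}
There is an integer $n$ with the following property. For every $r\ge1$ there is a virtually torsion-free, dimension rigid CAT($-1$) group $G$ with $\vcd(G)=n$ such that $\Out(G)$ and $\Aut(G)$ are virtually torsion-free, admit cocompact models, and satisfy
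\begin{align*}
\vcd(\Out(G))&\le3r, & \gdim(\Out(G))&\ge5r,\\
\vcd(\Aut(G))&\le3r+n, & \gdim(\Aut(G))&\ge5r.
\end{align*}
\end{sat}

Both theorems follow from two results which are independent of each other. The first one produces the gap in a hyperbolic group.

\begin{sat}\label{thm-hyp}
For every $r\ge1$ there is a virtually torsion-free CAT($-1$) group $\Gamma$ with Serre's property FA such that $\vcd(\Gamma)\le3r$ and $\gdim(\Gamma^s)\ge5rs$ for all $s\ge1$.
\end{sat}

The second one moves the gap into an outer automorphism group. A hyperbolic group $\Gamma$ with property FA has finite $\Out(\Gamma)$ by \cite{Pa} and \cite[Cor.~1.3]{BF}. Hence $\Aut(\Gamma)$ is hyperbolic, and its geometric dimension is finite.

\begin{sat}\label{thm-real}
Let $\Gamma$ be an infinite virtually torsion-free CAT($-1$) group with property FA. Let $s\ge1$ and $n>\max\{2,\gdim(\Aut(\Gamma))\}$. Then there is a virtually torsion-free, dimension rigid CAT($-1$) group $G$ with $\vcd(G)=n$ such that $\Aut(G)$ contains a copy of $\Aut(\Gamma)^s$ which maps isomorphically onto a finite index subgroup of $\Out(G)$. Both $\Out(G)$ and $\Aut(G)$ admit cocompact models.
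\end{sat}

\begin{bem}
We do not claim that $5/3$ is optimal, and we have not been able to decide whether $\gdim(\Out(G))/\vcd(\Out(G))$ is bounded for hyperbolic $G$. By Proposition \ref{prop-machine} and Theorem \ref{thm-real}, any finite complex which does better than the one in Proposition \ref{prop-complex} would give a better constant.
\end{bem}

Let us describe the proofs and their sources. The main new ingredient is a finite simplicial complex $K$ with an action of a finite group. The links of $K$, including $K$ itself, have no homology above degree $2$, while $K$ has homology in degree $4$ relative to its singular set. The mechanism goes back to Bestvina and Mess \cite{BM} and, equivariantly, to \cite{LP}: non-orientability destroys the top class of a complex, but not the top class relative to the mirrors. We make it work twice on the same $3$-sphere, triangulated as a join of two long circles. The second step uses a finite version of the reflection construction \cite{Da} as a new nerve, an idea due to Osajda \cite{Os}.

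The complex $K$ is not flag, so it is not the nerve of a right angled Coxeter group. We turn it into a group by combining Otto's finite groups without short coset cycles \cite{Ot1,Ot2} with the simplicial nonpositive curvature of Januszkiewicz and \'Swi\k atkowski \cite{JS}. The resulting dimension estimates are of the kind found in \cite{Be,LP,PP}.

Finally, $G$ is obtained by amalgamating copies of $\Gamma$, enlarged by finite direct factors, with a real hyperbolic lattice, enlarged in the same way. The edge groups are finite, so each copy of $\Gamma$ contributes twists to $\Out(G)$, as in \cite{Le,DS}. They are chosen so that the Bass--Serre tree is rigid in the sense of Forester \cite{Fo}, and this single tree takes the place of the outer space used in \cite{DS}. The lattice contributes only finitely many outer automorphisms. Its large dimension is what makes $G$ dimension rigid, even though $\Gamma$ is not.

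\section{Cohomological tools}\label{sec-tools}

This section collects the general facts that we use. Throughout, $\BF$ is an arbitrary field and $\BZ_m$ is the cyclic group of order $m$.

\subsection{Models and singular sets}
We refer to \cite{Lu2} for background. A CAT(0) complex with a proper cocompact action of $G$ is, after subdivision, a model for $\underline EG$. If $G\to G'$ is a homomorphism with finite kernel, then every model for $\underline EG'$ is a model for $\underline EG$. In particular $\gdim(G)\le\gdim(G')$, and a cocompact model stays cocompact if the image has finite index. We also need the following results.
\begin{itemize}
\item[(F1)] Gromov-hyperbolic groups admit cocompact models \cite{MS}.
\item[(F2)] Let $N$ be normal in $G$. If $G/N$ and all groups containing $N$ as a finite index normal subgroup admit cocompact models, then so does $G$ \cite[Th.~3.2]{Lu1}.
\item[(F3)] If $F$ is finite, then $\gdim(G_1*_FG_2)\le\max\{\gdim(G_1),\gdim(G_2),1\}$ \cite[Lemma 5.3]{DS}.
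\end{itemize}

The singular set $X_\sing$ of a $G$-space $X$ is the set of points with non-trivial stabilizer. It is the source of all our lower bounds.

\begin{lem}\label{lem-lower}
If $X$ is a model for $\underline EG$ and $\rH_m(X,X_\sing;\BQ)\ne0$, then $\gdim(G^s)\ge ms$ for all $s\ge1$.
\end{lem}

\begin{proof}
The product $X^s$ is a model for $\underline EG^s$, and a point of $X^s$ is singular exactly when one of its coordinates is. The K\"unneth formula gives $\rH_{ms}(X^s,(X^s)_\sing;\BQ)\ne0$. Any two models are equivariantly homotopy equivalent, and equivariant maps and homotopies preserve singular sets. So this homology group is non-zero for every model.
\end{proof}

\subsection{Leray numbers}
We count $\emptyset$ as a simplex of every simplicial complex $K$, with $\lk_K(\emptyset)=K$. For a set $J$ of vertices, $K[J]$ is the subcomplex of simplices of $K$ contained in $J$. The {\em Leray number} $\lambda(K)$ of a finite complex is the least $d$ such that
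$$\widetilde\rH_i(\lk_K(\sigma);\BF)=0\quad\text{for all }i\ge d,\text{ all }\sigma\in K\text{ and all fields }\BF.$$
By the universal coefficient theorem, the reduced cohomology of every link then vanishes in degrees $\ge d$, with coefficients in any abelian group. Links in a join are joins of links, so $\lambda(K*K')\le\lambda(K)+\lambda(K')$.

We write $|\CP|$ for the geometric realization of a poset $\CP$. A {\em closure operator} on $\CP$ is an idempotent order-preserving map $f:\CP\to\CP$ with $f(x)\ge x$ for all $x$. If $\CP$ is finite and $f$ commutes with a group action, then $|f(\CP)|$ is an equivariant deformation retract of $|\CP|$; see \cite{TW}. The same holds if instead $f(x)\le x$ for all $x$.

\subsection{Seven subgroups}
Let $A=\BZ_6\times\BZ_6$, and let $A_1,\dots,A_7$ be its subgroups of prime order. Three of them have order $2$ and four have order $3$. The next lemma is a form of Artin induction. Using two primes makes it valid in every characteristic.

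\begin{lem}\label{lem-artin}
Let $\pi_a:\BF[A]\to\BF[A/A_a]$ be the projections.
\begin{itemize}
\item[(a)] The kernels of $\pi_1,\dots,\pi_7$ intersect trivially.
\item[(b)] There is a complete flag of subspaces $0=U_0\subset\dots\subset U_{36}=\BF[A]$ such that for every $l\ge1$ there is an $a$ with $\pi_a(U_l)\ne\pi_a(U_{l-1})$.
\end{itemize}
\end{lem}

\begin{proof}
For a subgroup $B\le A$ let $\nu_B\in\BZ[A]$ be the sum of its elements. For $p\in\{2,3\}$ we have
$$\sum_{|A_a|=p}\nu_{A_a}=p+\nu_{\BZ_p\times\BZ_p},$$
and the last term is a multiple of each summand on the left. So the ideal generated by the $\nu_{A_a}$ contains $2$ and $3$, and hence $1$. If $\pi_a(x)=0$ for all $a$, then $x\nu_{A_a}=0$ for all $a$, and so $x=0$. This proves (a).

For (b), put $N_0=\BF[A]$ and $N_a=N_{a-1}\cap\ker\pi_a$, and refine the chain $0=N_7\subset\dots\subset N_0$ to a complete flag. If $N_a\subset U_{l-1}\subset U_l\subset N_{a-1}$, then $\pi_a(U_l)\ne\pi_a(U_{l-1})$, because $\pi_a$ is injective on $N_{a-1}/N_a$.
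\end{proof}

\section{Construction of certain hyperbolic groups}\label{sec-constr}

In this section we prove Theorem \ref{thm-hyp}. It rests on the following two propositions.

\begin{prop}\label{prop-complex}
There is a finite simplicial complex $K$, in which any two vertices are adjacent, with an action of a finite group $Q$ such that
$$\lambda(K)\le3\quad\text{and}\quad\rH_4(K,K_\sing;\BQ)\ne0.$$
\end{prop}

\begin{prop}\label{prop-machine}
Let a finite group $Q$ act on a finite simplicial complex $K$ in which any two vertices are adjacent. Suppose that $\rH_{m-1}(K,K_\sing;\BQ)\ne0$ for some $m\ge2$. Then there are a virtually torsion-free CAT($-1$) group $\Gamma$ with property FA and a model $X$ for $\underline E\Gamma$ such that
$$\vcd(\Gamma)\le\lambda(K)\quad\text{and}\quad\rH_m(X,X_\sing;\BQ)\ne0.$$
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm-hyp}]
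Take $K$ and $Q$ from Proposition \ref{prop-complex}, and let $Q^r$ act on the $r$-fold join $K^{*r}$. Any two vertices of $K^{*r}$ are adjacent, and $\lambda(K^{*r})\le3r$. Write $CK$ for the cone on $K$. For $i\ge2$ we have
$$\rH_i(CK,K\cup(CK)_\sing;\BQ)\cong\rH_{i-1}(K,K_\sing;\BQ).$$
The $r$-th power of the pair on the left is the corresponding pair for $K^{*r}$. Hence $\rH_{5r-1}(K^{*r},(K^{*r})_\sing;\BQ)\ne0$ by the K\"unneth formula. Now apply Proposition \ref{prop-machine} with $m=5r$, and then Lemma \ref{lem-lower}.
\end{proof}

The rest of the section contains the proofs of the two propositions.

\subsection{A three-dimensional complex}
Let $C$ and $C'$ be long simplicial circles, so that $Z=C*C'$ is a $3$-sphere. Choose pairwise disjoint paths $P_1,\dots,P_7$ in $C$ and pairwise disjoint paths $P'_1,\dots,P'_7$ in $C'$ as follows:
\begin{itemize}
\item $P_1$ is a single edge and $P'_1$ has $13$ vertices;
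\item for $a\ge2$, the path $P_a$ has $13$ vertices and $P'_a$ is a single edge.
\end{itemize}
The joins $B_a=P_a*P'_a$ are pairwise disjoint $3$-balls, and they are full subcomplexes of $Z$. All vertices of $B_a$ lie on the $2$-sphere $\Sigma_a=\partial B_a$. Let $T_a\subset\Sigma_a$ consist of the first, third, \dots, thirteenth vertex of the longer of the paths $P_a,P_a'$. These seven vertices are pairwise non-adjacent, and we label them $1,\dots,7$. Note that $T_1\subset C'$ and $T_2\subset C$.

Removing the interiors of the $B_a$ from $Z$ leaves a connected oriented $3$-manifold $D$ with boundary $\Sigma_1\sqcup\dots\sqcup\Sigma_7$. It has the same vertices as $Z$. Define
$$L=(A\times D)/\sim,\qquad (g,x)\sim(h,x)\ \text{ if }x\in\Sigma_a\text{ and }g^{-1}h\in A_a.$$
Each $\Sigma_a$ is full in $D$, and $A_a\cap A_b$ is trivial for $a\ne b$. So two copies of a simplex of $D$ have the same vertices in $L$ only if they are identified. Thus $L$ is a $3$-dimensional simplicial complex. The group $A$ acts on it, and acts freely on its $3$-simplices.

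Let $\Sigma\subset L$ be the image of $A\times\partial D$. It is a disjoint union of $2$-spheres, each of which contains a copy of one of the sets $T_a$. We call these copies {\em packets}. The packets are pairwise disjoint, no simplex contains two vertices of the same packet, and $A$ permutes the packets preserving the labels.

\begin{lem}\label{lem-L}
The complex $L$ has the following properties.
\begin{itemize}
\item[(a)] $\lambda(L)\le3$.
\item[(b)] If a set $J$ of vertices contains no entire packet, then $\rH_i(L[J];\BF)=0$ for all $i\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Links of non-empty simplices have dimension at most $2$, so we only have to show that $\rH_3(L;\BF)=0$. A $3$-cycle restricts on the copy $\{g\}\times D$ to a multiple $c_g[D]$ of the fundamental chain. Its boundary vanishes on all copies of $\Sigma_a$ exactly when $\pi_a(\sum_gc_gg)=0$. By Lemma \ref{lem-artin}(a), all $c_g$ are zero.

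(b) For $g\in A$ let $J_g$ be the set of vertices $v$ of $Z$ such that $(g,v)$ represents an element of $J$. It omits a vertex of $T_1$ and a vertex of $T_2$. So $C[J_g]$ and $C'[J_g]$ are forests, possibly empty, and their join $Z[J_g]$ has no homology in degrees $\ge2$.

The complex $B_a[J_g]$ is a cone if $J_g$ meets the join factor of $B_a$ which is a single edge, and it is a forest otherwise. In both cases it has no homology in degrees $\ge1$. By excision and the long exact sequence of a pair,
$$\rH_i\big(D[J_g],(\partial D)[J_g];\BF\big)\cong\rH_i\Big(Z[J_g],\bigsqcup_aB_a[J_g];\BF\Big)=0\quad\text{for }i\ge2.$$
The direct sum of these groups over $g\in A$ is $\rH_i(L[J],\Sigma[J];\BF)$. Finally, $\Sigma[J]$ is a disjoint union of proper subcomplexes of $2$-spheres, so it has no homology in degrees $\ge2$ either. The claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-complex}}
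Partition the vertices of $L$ into {\em blocks}, namely the packets and the remaining singletons. Put $V^T=A$ if $T$ is a packet and $V^T=\BZ_2$ if $T$ is a singleton, and let
$$V=\prod_TV^T.$$
If $v$ is the vertex labelled $a$ in a packet $T$, let $V_v$ be the subgroup $A_a$ of the factor $V^T$. If $\{v\}$ is a block, let $V_v=V^{\{v\}}$. For $\sigma\in L$ put $V_\sigma=\prod_{v\in\sigma}V_v$. A simplex has at most one vertex in each block, and therefore
$$V_\sigma\cap V_\tau=V_{\sigma\cap\tau}\quad\text{for all }\sigma,\tau\in L.$$

Let $\CR$ be the poset of all cosets $gV_\sigma$ with $g\in V$ and $\sigma\in L$, including $\sigma=\emptyset$. It is closed under non-empty intersections, and $|\CR|$ has dimension $4$. The elements strictly above $gV_\sigma$ form a copy of the poset of non-empty simplices of $\lk_L(\sigma)$. The group $A$ acts on $V$ by permuting the factors, and $h\in A$ takes $V_\sigma$ to $V_{h\sigma}$. So $Q=V\rtimes A$ acts on $\CR$.

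\begin{lem}\label{lem-R}
We have $\rH_i(|\CR|;\BF)=0$ for $i\ge3$, and $\rH_4(|\CR|,|\CR|_\sing;\BQ)\ne0$.
\end{lem}

\begin{proof}
Let $M$ be a covariant functor from the poset of simplices of $L$, including $\emptyset$, to $\BF$-vector spaces. Consider the usual chain complex
$$C_i(M)=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_i}M(\sigma_0),$$
which is an exact functor of $M$. For $M(\sigma)=\BF[V/V_\sigma]$ it is the simplicial chain complex of $|\CR|$.

For a set $J$ of vertices, let $\BF_J$ be the quotient of the constant functor $\BF$ which vanishes precisely on the simplices meeting $J$. Then $C_*(\BF_J)$ is the chain complex of the whole poset, which is a cone, relative to the subposet of simplices meeting $J$. This subposet retracts to $L[J]$ by $\sigma\mapsto\sigma\cap J$. Hence
$$\rH_i(C_*(\BF_J))\cong\widetilde\rH_{i-1}(L[J];\BF).$$
By Lemma \ref{lem-L}(b), this vanishes for $i\ge3$ if $J$ contains no entire packet. It therefore suffices, for the first claim, to filter $M$ so that all quotients are functors $\BF_J$ with such $J$.

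We have $M=\bigotimes_TM_T$, where $M_T(\sigma)=\BF[V^T/V_{\sigma\cap T}]$. Choose a complete flag $(U_l)$ in $\BF[V^T]$, using the one from Lemma \ref{lem-artin}(b) if $T$ is a packet. The images of the $U_l$ filter $M_T$ by subfunctors. The $l$-th quotient is $\BF_{J_T}$, where $J_T$ is the set of those $v\in T$ for which $U_l$ and $U_{l-1}$ have the same image in $\BF[V^T/V_v]$. If $T$ is a packet, then $J_T\ne T$ by the choice of flag. Taking tensor products, we get a filtration of $M$ with quotients $\bigotimes_T\BF_{J_T}=\BF_J$, where $J=\bigcup_TJ_T$ contains no entire packet. This proves the first claim.

For the second claim, identify $D$ with $\{1\}\times D\subset L$. The subgroups $V_\sigma$ with $\sigma\in D$ span in $|\CR|$ the cone over the barycentric subdivision of $D$, with apex the trivial subgroup. Let $z$ be the fundamental $4$-chain of this cone. Its boundary is supported on the base and on the cones over the $\Sigma_a$. A simplex $V_{\sigma_0}\subset\dots\subset V_{\sigma_i}$ of the base is fixed by $V_{\sigma_0}\ne1$, and the cone over $\Sigma_a$ is fixed by $A_a$. So $z$ is a cycle relative to $|\CR|_\sing$.

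The stabilizer of the apex in $Q$ is $A$, which acts freely on the $3$-simplices of $L$. Thus the $4$-simplices of $z$ are not singular. As $|\CR|$ has dimension $4$, the class of $z$ is non-zero.
\end{proof}

Let $K_0$ be the simplicial complex with vertex set $V$ whose simplices are the subsets of members of $\CR$. Sending a non-empty simplex $\alpha$ to the smallest member $\bar\alpha$ of $\CR$ containing it is a $Q$-equivariant closure operator. So $K_0$ is $Q$-homotopy equivalent to $|\CR|$.

If $\alpha\ne\bar\alpha$, then $\lk_{K_0}(\alpha)$ is a cone, with apex any vertex of $\bar\alpha\setminus\alpha$. If $\alpha=\bar\alpha=gV_\sigma$, then the closure operator shows that $\lk_{K_0}(\alpha)$ is homotopy equivalent to $\lk_L(\sigma)$. Lemmas \ref{lem-L}(a) and \ref{lem-R} now give $\lambda(K_0)\le3$ and $\rH_4(K_0,(K_0)_\sing;\BQ)\ne0$.

Finally, let $K$ be obtained from $K_0$ by adding all missing edges. The new edges have empty links, the links of vertices gain isolated points, and the complex itself gains only cells of dimension $1$. Neither property is affected. \qed

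\subsection{Finite groups without short coset cycles}
Suppose that a group $\Phi$ is generated by a set $S$ of involutions. We write $\Phi_T=\langle T\rangle$ for $T\subset S$ and call the sets $g\Phi_T$ {\em standard cosets}. The following lemma, and the idea of its proof, are due to Otto \cite{Ot1,Ot2}. We include an argument for the precise form that we need.

\begin{lem}[Otto]\label{lem-otto}
For every finite set $S$ and every $k\ge4$ there is a finite group $\Phi$, generated by a set of involutions identified with $S$, such that:
\begin{itemize}
\item[(a)] every permutation of $S$ extends to an automorphism of $\Phi$;
\item[(b)] $\Phi_T\cap\Phi_{T'}=\Phi_{T\cap T'}$ for all $T,T'\subset S$;
\item[(c)] standard cosets which intersect pairwise have a common element;
\item[(d)] the intersection graph of the standard cosets has no induced cycle of length $j$ with $4\le j\le k$.
\end{itemize}
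\end{lem}

\begin{proof}
For $U\subset S$ let $W_U$ be the free product of copies of $\BZ_2$ indexed by $U$. We define finite quotients $\Phi_U$ of $W_U$ by induction on $|U|$, subject to the following condition.
\begin{itemize}
\item[$(*)$] For $T\subset U$, the inclusion $W_T\to W_U$ and the retraction $W_U\to W_T$ killing $U\setminus T$ descend to maps $\Phi_T\to\Phi_U$ and $\rho_T:\Phi_U\to\Phi_T$.
\end{itemize}
This condition identifies $\Phi_T$ with a subgroup of $\Phi_U$. Applying $\rho_T$ shows that it implies (b) in $\Phi_U$.

Put $\Phi_U=W_U$ if $|U|\le1$. Now let $U$ be such that the groups $\Phi_T$ have been defined for all $T\subsetneq U$. A {\em chain over $U$} is a right $W_U$-set $\Omega=\Omega_1\cup\dots\cup\Omega_j$ with $j\le k$, together with proper subsets $T_1,\dots,T_j$ of $U$, such that:
\begin{itemize}
\item $\Omega_i$ is a $W_{T_i}$-orbit isomorphic to $\Phi_{T_i}$;
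\item $\Omega_i\cap\Omega_{i+1}$ is a single $W_{T_i\cap T_{i+1}}$-orbit, and $\Omega_i\cap\Omega_{i'}=\emptyset$ if $|i-i'|\ge2$;
\item $u\in U$ fixes $x\in\Omega$ unless $x\in\Omega_i$ and $u\in T_i$ for some $i$.
\end{itemize}
Up to isomorphism there are finitely many chains over $U$. For $|U|\ge2$, let $\Phi_U$ be the quotient of $W_U$ by the subgroup acting trivially on all of them.

We check $(*)$ for $T\subsetneq U$. The retraction descends because $\Phi_T$ is a chain with $j=1$. For the inclusion we must show that $W_T$ acts through $\Phi_T$ on each $W_T$-orbit $O$ in a chain $\Omega$. By (b) in $\Phi_{T_i}$, a $W_{T\cap T_i}$-orbit in $\Omega_i$ meets $\Omega_{i+1}$ in at most one $W_{T\cap T_i\cap T_{i+1}}$-orbit. It thus meets at most one $W_{T\cap T_{i+1}}$-orbit in $\Omega_{i+1}$, and the same holds with $i-1$ in place of $i+1$. It follows that $O\cap\Omega_i$ is non-empty for an interval of indices $i$, and is a single $W_{T\cap T_i}$-orbit for each of them. If $T\subset T_i$ for one of these indices, then $O\cong\Phi_T$. Otherwise $O$ is a chain over $T$. In both cases $W_T$ acts through $\Phi_T$.

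Let $\Phi=\Phi_S$. We have seen (b), and (a) holds because the construction involves no choices. By (b), a non-empty intersection of standard cosets is a standard coset. So by induction it is enough to prove (c) for three cosets. After a translation these are $\Phi_{T_1}$, $\Phi_{T_2}$ and a coset $c$ of $\Phi_{T_3}$. Take $x\in\Phi_{T_1}\cap c$ and $y\in\Phi_{T_2}\cap c$. Then $\rho_{T_1}(y)$ lies in $\Phi_{T_1}\cap\Phi_{T_2}$. It also lies in $c$, since $x^{-1}\rho_{T_1}(y)=\rho_{T_1}(x^{-1}y)\in\Phi_{T_3}$.

For (d), suppose that $c_1,\dots,c_j$ is an induced cycle, where $c_i$ is a coset of $\Phi_{T_i}$. Cosets at distance two on the cycle are disjoint, so $T_i\ne S$ for all $i$. Take disjoint copies $\Omega_i$ of the $c_i$, and for $i<j$ glue $\Omega_i$ to $\Omega_{i+1}$ along $c_i\cap c_{i+1}$. The result is a chain over $S$. Choose $x_i\in c_i\cap c_{i+1}$, with indices modulo $j$, and $w_i\in W_{T_i}$ representing $x_{i-1}^{-1}x_i$. The product $w_1\cdots w_j$ is trivial in $\Phi$. However, it moves the copy of $x_0$ in $\Omega_1$ into $\Omega_j$, which is disjoint from $\Omega_1$. This contradicts the definition of $\Phi$.
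\end{proof}

\subsection{Proof of Proposition \ref{prop-machine}}
A simplicial complex is {\em $k$-large} if it is flag and has no induced cycle of length $j$ with $4\le j<k$. We use the following special case of a theorem of Januszkiewicz and \'Swi\k atkowski.

\begin{sat}[{\cite[Th.~14.1]{JS}}]\label{thm-JS}
For every $d$ there is a $k\ge6$ with the following property. If $Y$ is a connected $k$-large complex of dimension at most $d$, metrized by regular hyperbolic simplices of side $1$, then the universal cover of $Y$ is CAT($-1$).
\end{sat}

Let $S$ be the vertex set of $K$ and let $d$ be the number of simplices of $K$. Take $k$ from Theorem \ref{thm-JS}, and then $\Phi$ from Lemma \ref{lem-otto}. Let $\CP$ be the poset of cosets $g\Phi_\sigma$ with $\sigma\in K$, including $\sigma=\emptyset$; we call $\sigma$ the {\em type} of the coset. Let $Y$ be the complex with vertex set $\CP$ whose simplices are the sets of cosets with a common element. The group $\Phi\rtimes Q$ acts on $\CP$ and on $Y$.

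The complex $Y$ is connected because $S$ generates $\Phi$. A simplex contains at most one coset of each type, so $\dim Y\le d$. By parts (c) and (d) of Lemma \ref{lem-otto}, $Y$ is $k$-large. Hence its universal cover $\widetilde Y$ is CAT($-1$). Lifting the action of $\Phi\rtimes Q$ gives an extension
$$1\to\pi_1(Y)\to\Gamma\to\Phi\rtimes Q\to1$$
which acts properly and cocompactly on $\widetilde Y$. So $\Gamma$ is a CAT($-1$) group, and $\pi_1(Y)$ is a torsion-free subgroup of finite index.

Sending a non-empty simplex $y$ of $Y$ to the set of all members of $\CP$ which contain $\bigcap_{c\in y}c$ is an equivariant closure operator. Its image is isomorphic to the opposite of $\CP$. So $|\CP|$ is an equivariant deformation retract of $Y$, and its preimage $X\subset\widetilde Y$ is a model for $\underline E\Gamma$.

\medskip
\noindent{\em The upper bound.}
The complex $|\CP|$ is aspherical with fundamental group $\pi_1(Y)$. Build it by adding the cosets one at a time, in order of decreasing cardinality of their types. Adding $g\Phi_\sigma$ attaches a cone over the realization of $\{g\Phi_\tau\mid\tau\supsetneq\sigma\}$, which is the barycentric subdivision of $\lk_K(\sigma)$. Every local coefficient system $M$ is constant on this cone. The relative cohomology of this step in degree $i$ is therefore $\widetilde\rH^{i-1}(\lk_K(\sigma);M)$, which vanishes for $i>\lambda(K)$. Thus $\rH^i(|\CP|;M)=0$ for $i>\lambda(K)$, and $\vcd(\Gamma)\le\lambda(K)$.

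\medskip
\noindent{\em The relative class.}
The stabilizer in $\Gamma$ of a simplex of $X$ is isomorphic to the stabilizer in $\Phi\rtimes Q$ of its image in $|\CP|$. A simplex of $|\CP|$ with smallest vertex $g\Phi_\sigma$ is fixed by $g\Phi_\sigma g^{-1}$. So every non-singular simplex of $X$ contains a vertex of type $\emptyset$, and this vertex is unique. The star of such a vertex is the cone over the barycentric subdivision of $K$, and its stabilizer is a copy of $Q$ acting in the given way. It follows that $\rH_m(X,X_\sing;\BQ)$ is a direct sum of copies of $\rH_{m-1}(K,K_\sing;\BQ)$, one for each vertex of type $\emptyset$. In particular it is non-zero.

\medskip
\noindent{\em Property FA.}
Let $\Lambda\le\Gamma$ be the preimage of $\Phi$. The cone spanned by the subgroups $\Phi_\sigma$ in $|\CP|$ lifts to a strict fundamental domain for the action of $\Lambda$ on $X$. As $X$ is connected, $\Lambda$ is generated by the stabilizers $\Lambda_\sigma$ of the vertices of this domain. Each $\Lambda_\sigma$ maps isomorphically onto $\Phi_\sigma$, and $\Lambda_\sigma\le\Lambda_\tau$ for $\sigma\subset\tau$. So $\Lambda$ is generated by involutions indexed by $S$. Any two of them generate a finite group, because any two vertices of $K$ are adjacent. By \cite[I.6.5]{Se}, $\Lambda$ has property FA. So does $\Gamma$, in which $\Lambda$ has finite index. \qed

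\section{Automorphisms of a star of groups}\label{sec-star}

Let $\Gamma$, $s$ and $n$ be as in Theorem \ref{thm-real}. In this section we define $G$ and determine $\Out(G)$ up to finite index. Note that $\Gamma$ is one-ended by Stallings' theorem, and that its centre is finite.

\subsection{The group $G$}
Let $H\le\Isom(\BH^n)$ be the group of matrices over $\BZ[\sqrt2]$ which preserve the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ and each sheet of the associated hyperboloid. It is a cocompact lattice \cite[\S6.3]{Mo} with trivial centre. Since $n\ge3$, Mostow rigidity identifies $\Aut(H)$ with a lattice in $\Isom(\BH^n)$ which contains $H$ with finite index. The involution $\iota=\mathrm{diag}(1,-1,\dots,-1)\in H$ has a unique fixed point in $\BH^n$, so its centralizer in $H$ is finite.

Choose distinct odd primes $p_1,\dots,p_s$, and for $j=1,\dots,s$ put
$$G_0=H\times\BZ_{p_1}\times\dots\times\BZ_{p_s},\qquad F_j=\langle\iota\rangle\times\BZ_{p_j}\le G_0,\qquad G_j=\Gamma\times F_j.$$
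The normalizer of $F_j$ in $G_0$ centralizes $\iota$ and is therefore finite. The centre $Z(G_0)$ is the product of the $\BZ_{p_j}$. The map $\Aut(G_0)\to\Aut(H)\times\Aut(Z(G_0))$ has finite kernel $\Hom(H,Z(G_0))$, so $\Out(G_0)$ is finite.

Let $G$ be the fundamental group of the star of groups with central vertex group $G_0$, outer vertex groups $G_1,\dots,G_s$ and edge groups $F_1,\dots,F_s$. The natural map $G\to G_0\times\Gamma^s$ is injective on the vertex groups, and hence on all finite subgroups. So $G$ is virtually torsion-free.

Each vertex group acts properly and cocompactly on a CAT($-1$) space, in which the incident edge groups have fixed points. Joining copies of these spaces by unit segments at the fixed points gives a tree of spaces on which $G$ acts properly and cocompactly. This space is CAT($-1$) by the gluing theorem; see \cite[II.11]{BH}. Thus $G$ is a CAT($-1$) group.

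\subsection{Rigidity of the tree}
Let $\CT$ be the Bass--Serre tree of $G$, and let $v_j$ be the vertex with stabilizer $G_j$. We say that an edge has {\em type $j$} if its stabilizer has order $2p_j$. The next lemma is an instance of Forester's rigidity theorem \cite{Fo}. In our situation it has a short direct proof, in the spirit of \cite{Gu}.

\begin{lem}\label{lem-tree}
The group $\Aut(G)$ acts on $\CT$ in such a way that conjugation by $g\in G$ acts as $g$. This action preserves every $G$-orbit of vertices and of edges.
\end{lem}

\begin{proof}
Edge stabilizers are finite, so a finitely generated one-ended subgroup of $G$ fixes exactly one vertex. The vertex stabilizers are therefore the maximal such subgroups. Hence each $\phi\in\Aut(G)$ determines a bijection $f$ of the vertex set with $\Stab(f(v))=\phi(\Stab(v))$, and $f(gv)=\phi(g)f(v)$.

Extend $f$ by mapping an edge $e=[v,w]$ onto the segment $[f(v),f(w)]$. If $e$ has type $j$, this segment is fixed by the group $\phi(\Stab(e))$ of order $2p_j$. So all of its edges have type $j$, and each has stabilizer exactly $\phi(\Stab(e))$.

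We claim that $f$ is locally injective. Let $e\ne e'$ be edges at a vertex $v$. If their types differ, so do the types of the first edges of $f(e)$ and $f(e')$. Otherwise $e'=ge$ with $g\in\Stab(v)\setminus\Stab(e)$. Then $\phi(g)$ takes the first edge of $f(e)$ to the first edge of $f(e')$, and does not fix it. This proves the claim.

A locally injective map between trees is injective. Since every vertex is the image of a vertex, no segment $f(e)$ contains a vertex in its interior. So $f$ is an automorphism of $\CT$ preserving the types of edges. It preserves the orbit of $v_0$ because $\vcd(G_0)=n>\vcd(G_j)$ for $j\ge1$. Consequently it preserves all orbits.
\end{proof}

\subsection{Computing $\Out(G)$}
Let the $j$-th factor of $\Aut(\Gamma)^s$ act on the factor $\Gamma$ of $G_j$, and trivially on $F_j$ and on the other vertex groups. This embeds $\Aut(\Gamma)^s$ in $\Aut(G)$.

\begin{prop}\label{prop-out}
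The map $\Aut(\Gamma)^s\to\Out(G)$ is injective, and its image has finite index. Moreover, $\Out(G)$ and $\Aut(G)$ admit cocompact models.
\end{prop}

\begin{proof}
Suppose that $\phi\in\Aut(\Gamma)^s$ is conjugation by $g\in G$. Then $g$ fixes all of $v_0,\dots,v_s$, so it lies in every $F_j$. Thus $g$ centralizes $G_1,\dots,G_s$, and $\phi$ is trivial.

Let $\Aut(G)_{v_0}$ be the stabilizer of $v_0$. By Lemma \ref{lem-tree} it surjects onto $\Out(G)$, and the kernel consists of the conjugations by elements of $G_0$. Let $R\le\Aut(G)_{v_0}$ be the group of automorphisms which are the identity on $G_0$. Since $\Out(G_0)$ is finite, the image of $R$ has finite index in $\Out(G)$.

The group $R$ permutes the edges at $v_0$ whose stabilizer is $F_j$. There are only finitely many of them, because $F_j$ has finite normalizer in $G_0$. So the subgroup $R_0\le R$ fixing $v_1,\dots,v_s$ has finite index. An element of $R_0$ is the same as a choice, for each $j$, of an automorphism of $\Gamma\times F_j$ which is the identity on $F_j$. Hence
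$$R_0\cong\prod_{j=1}^s\big(\Hom(\Gamma,F_j)\rtimes\Aut(\Gamma)\big),$$
and this group contains $\Aut(\Gamma)^s$ with finite index. This proves the first statement.

The arguments so far apply word for word to the subgroup $G^{(j)}=G_0*_{F_j}G_j$. So $\Out(G^{(j)})$ contains $\Aut(\Gamma)$ with finite index and is hyperbolic. The subgroup $G^{(j)}$ is generated by the stabilizers of the endpoints of the edges of type $j$ at $v_0$, so it is invariant under $\Aut(G)_{v_0}$. Restriction therefore defines a homomorphism
$$\Out(G)\to\Out(G^{(1)})\times\dots\times\Out(G^{(s)}).$$
It maps the finite index subgroup $\Aut(\Gamma)^s$ isomorphically onto a finite index subgroup. Thus it has finite kernel and finite index image. The target has a cocompact model by (F1), and hence so does $\Out(G)$.

Finally, the centre of $G$ fixes every vertex of $\CT$ and is finite. So $\Inn(G)$ and all its finite extensions are hyperbolic, and (F1) and (F2) give a cocompact model for $\Aut(G)$.
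\end{proof}

\section{Dimension rigidity and the main theorems}\label{sec-final}

It remains to control the finite extensions of the group $G$ from Section \ref{sec-star} and to put the pieces together.

\begin{prop}\label{prop-rigid}
The group $G$ is dimension rigid, and $\vcd(G)=n$.
\end{prop}

\begin{proof}
Let $G$ be normal of finite index in $\widehat G$. By Lemma \ref{lem-tree}, conjugation makes $\widehat G$ act on $\CT$, with the same quotient as $G$. So $\widehat G$ is an iterated amalgam, over finite groups, of the stabilizers $\widehat G_0,\dots,\widehat G_s$ of $v_0,\dots,v_s$. Each $\widehat G_j$ contains $G_j$ as a normal subgroup of finite index.

The group $\widehat G_0$ acts by conjugation on $G_0/Z(G_0)=H$. The resulting map $\widehat G_0\to\Aut(H)$ has finite kernel, because its restriction to $G_0$ does. As $\BH^n$ is a model for $\underline E\Aut(H)$, we get $\gdim(\widehat G_0)\le n$.

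For $j\ge1$, the group $F_j$ is the $G$-stabilizer of every edge at $v_j$, so it is normal in $\widehat G_j$. Conjugation on $G_j/F_j=\Gamma$ gives a map $\widehat G_j\to\Aut(\Gamma)$, which again has finite kernel. Hence $\gdim(\widehat G_j)\le\gdim(\Aut(\Gamma))<n$.

Using (F3), we conclude that
$$n=\vcd(H)\le\vcd(\widehat G)\le\gdim(\widehat G)\le n.\qedhere$$
\end{proof}

Theorem \ref{thm-real} follows from Propositions \ref{prop-out} and \ref{prop-rigid}.

\subsection{Proof of Theorems \ref{main} and \ref{main-aut}}
Let $\Gamma$ be the group given by Theorem \ref{thm-hyp} for the parameter $t\ge1$. It is infinite, since its geometric dimension is positive. Fix $n>\max\{2,\gdim(\Aut(\Gamma))\}$, and let $G$ be given by Theorem \ref{thm-real} for some $s\ge1$.

Let $N\le\Gamma$ be torsion-free of finite index. Both the centre of $\Gamma$ and $\Out(\Gamma)$ are finite, so $N^s$ embeds with finite index in $\Aut(\Gamma)^s$, and hence in $\Out(G)$. Thus $\Out(G)$ is virtually torsion-free and
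$$\vcd(\Out(G))\le3ts.$$
Next choose a characteristic torsion-free subgroup $G'$ of finite index in $G$. It embeds in $\Inn(G)$, and $G'\rtimes N^s$ is a torsion-free subgroup of finite index in $\Aut(G)$. Cohomological dimension is subadditive in extensions, so
$$\vcd(\Aut(G))\le3ts+n.$$
On the other hand, $\Gamma^s$ maps with finite kernel to $\Aut(\Gamma)^s$, and so to both $\Aut(G)$ and $\Out(G)$. Theorem \ref{thm-hyp} yields
$$\gdim(\Out(G))\ge5ts\quad\text{and}\quad\gdim(\Aut(G))\ge5ts.$$

For Theorem \ref{main} take $t=r$ and $s=1$. Then $\Out(G)$ contains the hyperbolic group $N$ with finite index, so it is hyperbolic. For Theorem \ref{main-aut} take $t=1$ and $s=r$. Then $\Gamma$, and with it $n$, does not depend on $r$. \qed

\end{document}
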